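# Fair and Efficient Public Decisions in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In public decision making, a group settles several issues, and each decision may benefit many members at once. Conitzer, Freeman, and Shah (2017) proved that, with additive utilities, some outcome is both Pareto optimal and proportional up to one issue (Prop1). Their proof maximizes Nash welfare, which is NP-hard, and they left the complexity of finding such an outcome open. Polynomial-time algorithms were later found for the special case of private goods. We give a deterministic polynomial-time algorithm for the general problem. It handles any number of agents, utilities written in binary, and any matroid constraint, so it also covers the selection of $k$ out of $m$ public goods. Its output is not Pareto dominated even by a lottery.

## 1 Introduction

Many collective choices cannot be divided among the people who make them. A city adopts one plan for each vacant site, a department hires a few of its applicants, and a library has room for a limited number of journals. Everyone lives with the same outcome, and a single decision can please many people to different degrees.

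Conitzer, Freeman, and Shah (2017) proposed a basic standard of fairness for such choices. Each of the $n$ agents deserves a $1/n$ fraction of the utility she would get by making every decision herself. Indivisibility can put this share out of reach. An outcome is therefore called *proportional up to one issue* (Prop1) if each agent could reach her share by changing a single decision.

Fairness alone is easy to obtain by letting agents take turns deciding issues, but the result may be Pareto dominated. Pareto optimality alone is also easy, by maximizing total utility, but the result may ignore a minority. Maximizing Nash welfare achieves both properties and is NP-hard. This leaves the following question.

> *Can an outcome that is both Prop1 and Pareto optimal be found in polynomial time?*

Conitzer et al. left it open even for private goods, where each decision benefits only one agent. Barman and Krishnamurthy (2019) solved that case. To our knowledge, the public case has remained open.

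**Our Results.** We answer the question affirmatively whenever the feasible outcomes are the bases of a matroid (Theorem 5). The algorithm is deterministic, and no lottery over outcomes Pareto dominates its output. Neither guarantee carries an approximation error.

Our starting point is an idea of Hershkowitz, Kahng, Peters, and Procaccia (2021). They merge the districts of a city into one by taking a convex combination of their utilities. For every such combination they find a high-welfare outcome that is fair to the merged district, and they conclude that a lottery over these outcomes is fair to all districts. We use the same argument to obtain a lottery over outcomes that all nearly maximize one weighted sum of utilities. Such outcomes are Pareto optimal.

The main difficulty is rounding this lottery. With private goods, one can round a fractional Nash optimum so that each agent loses at most one good. With public decisions, every rounding of such an optimum may violate Prop1 (Appendix A). Like Hershkowitz et al. in their treatment of fairness up to one project, we measure all shortfalls in a common currency. Agents pay for the decisions they like, and we cap the total payment for any one decision. Rounding then costs each agent less than the cap. Our main new step is a choice of cap for which Prop1 forgives this loss for all agents at once, including those who value every single decision far below the cap.

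**Related Work.** Conitzer et al. (2017) introduced two other relaxations of proportionality, the round robin share and the pessimistic proportional share. Their hardness result shows that combining either one with Pareto optimality is NP-hard for public decisions. Our theorem separates Prop1 from both. For private items, Aziz, Moulin, and Sandomirskiy (2020) extended the result of Barman and Krishnamurthy to mixtures of goods and chores with unequal entitlements.

Garg, Kulkarni, and Murhekar (2021) study the selection of $k$ public goods. They show that maximizing Nash welfare gives Prop1 and Pareto optimality, that it is NP-hard, and that it takes pseudo-polynomial time for a constant number of agents. Fain, Munagala, and Shah (2018) study the matroid model used here. They efficiently compute an additive approximation of the core, which gives approximate versions of proportionality and Pareto optimality. More recently, Becker, Greger, and Peters (2026) proved that the core is nonempty for approval-based committees, and Neoh and Teh (2026) computed outcomes with full justified representation up to one project. Neither axiom implies Pareto optimality as defined below.

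Several of our tools have earlier sources. Personalized payments for public goods come from Lindahl equilibrium (see Fain, Goel, and Munagala 2016). Capping the spending on each good is due to Cole and Gkatzelis (2015), and our potential is a public-goods analogue of a convex program of Cole et al. (2017). Our rounding is an iterative relaxation in the style of Beck and Fiala (1981) and Király, Lau, and Singh (2012). Deducing exact Pareto optimality from a sufficiently accurate approximation follows Barman, Krishnamurthy, and Vaish (2018).

## 2 Formal Problem, Notation and Definitions

There are $n$ agents and a set $E$ of $m$ projects. A matroid on $E$, with rank function $\mathrm{rk}$, is given by an independence oracle. An *outcome* is a base of this matroid. Agent $i$ has utility $u_{ij}\in\{0,\dots,U\}$ for project $j$, where $U\ge1$, and $u_i(W)=\sum_{j\in W}u_{ij}$. Rational utilities can be scaled to integers. "Polynomial" means polynomial in $n$, $m$ and $\log U$.

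In public decision making, the projects are the alternatives, and an outcome contains one alternative per issue. This is a partition matroid. Selecting $k$ public goods corresponds to a uniform matroid.

**Definition 1 (Prop1).** Let $\mathrm{Prop}_i=\frac1n\max_B u_i(B)$, where $B$ ranges over outcomes. An outcome $W$ is *Prop1 for agent $i$* if some outcome $W'$ with $|W'\setminus W|\le1$ has $u_i(W')\ge\mathrm{Prop}_i$. It is *Prop1* if this holds for every agent.

We identify outcomes with their indicator vectors. Their convex hull is the base polytope
$$Q=\{x\ge0:\ x(S)\le \mathrm{rk}(S)\text{ for all }S\subseteq E,\ \ x(E)=\mathrm{rk}(E)\}.$$
Its points are the marginals of lotteries over outcomes. For $a\in\mathbb R^E$ we write $a(S)=\sum_{j\in S}a_j$ and $a(x)=\sum_j a_jx_j$.

**Definition 2 (fPO).** An outcome $W$ is *fractionally Pareto optimal* (fPO) if no $x\in Q$ has $u_i(x)\ge u_i(W)$ for all $i$, with strict inequality for some $i$.

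Pareto optimality is the weaker requirement that no *outcome* dominates $W$ in this way.

We use four known facts. The first two can be found in Schrijver (2003).

* **(F1) Greedy optimality.** An outcome $W$ maximizes $a(W)$ if and only if $|W\cap S|=\mathrm{rk}(S)$ for every set of the form $S=\{j:a_j\ge\theta\}$. The greedy algorithm finds such an outcome. It also maximizes $\sum_{j\in W}h(a_j)$ for every nondecreasing function $h$.
* **(F2) Exchange** (Brualdi 1969). For outcomes $W$ and $B$, there is a bijection $\varphi:W\to B$ such that $W-j+\varphi(j)$ is an outcome for every $j\in W$.
* **(F3) Faces** (Grandoni, Ravi, Singh, and Zenklusen 2014). If $x$ lies in a face of $Q$ of dimension $d$, then its non-integral coordinates sum to at most $d$.
* **(F4) Optimization** (Grötschel, Lovász, and Schrijver 1988). An optimal vertex of a feasible linear program over $Q$, with additional explicit rational constraints, can be found in polynomial time. A convex Lipschitz function, given by an evaluation oracle of arbitrary precision, can be minimized over a box to additive error $\delta$. The time is polynomial in the encoding lengths of the box, the Lipschitz constant and $\delta$.

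Some agents need no attention.

**Observation.** *If a favorite outcome $B$ of agent $i$ contains at most $n$ projects of positive utility to her, then every outcome is Prop1 for $i$.*

Indeed, either $\mathrm{Prop}_i=0$ or some $j\in B$ has $u_{ij}\ge\mathrm{Prop}_i$. By (F2), any outcome either contains this project or can gain it by one exchange.

Call a project *valued* if some agent has positive utility for it. If $n=1$, or if the valued projects have rank at most $n$, then any outcome of maximum total utility is Prop1 and fPO. **From now on we assume that $n\ge2$ and that the valued projects have rank greater than $n$.**

Finally, we fix the parameters
$$\alpha=\frac1{16m^2},\qquad \omega=\frac1{4mU},\qquad \Delta=m!\,U^m,\qquad \varepsilon=\frac{\alpha\omega}{n\Delta},\qquad \gamma=\frac{\varepsilon}{3m^2U}.$$
They have polynomial encoding length and satisfy
$$\varepsilon<\omega/\Delta,\qquad 2mn\varepsilon\le\alpha/2,\qquad 4n\gamma\le\alpha. \tag{1}$$

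## 3 Fair Lottery with Capped Payments

This section constructs the lottery that we later round. Given weights $w\in\mathbb R_{>0}^n$ and a *cap* $c>0$, define for each project $j$
$$P_j=\sum_i w_iu_{ij},\qquad \lambda_j=\min\{1,c/P_j\},\qquad \mu_j=\min\{1,\,n(1-\lambda_j)\},$$
where $\lambda_j=1$ if $P_j=0$. We call $P_j$ the *price* of $j$. Agent $i$'s *payment* for $j$ is $s_{ij}=\lambda_jw_iu_{ij}$, so that
$$\sum_i s_{ij}=\min\{P_j,c\}. \tag{2}$$
The number $\mu_j$ is a continuous indicator that the price exceeds the cap. It is nondecreasing in $P_j$, equals $0$ for $P_j\le c$, and equals $1$ for $P_j\ge cn/(n-1)$.

**Theorem 1.** *In polynomial time one can compute rational $w\in[\omega,4]^n$ and $c\in[\frac1{2m},1]$, and explicit equations for a nonempty face $Q'$ of $Q$, with the following properties.*

*Every outcome $W$ in $Q'$ satisfies*

* *(a) $P(W)\ge P(B)-\varepsilon$ for every outcome $B$;*
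* *(b) $\sum_{j\in W}\min\{P_j,c\}\le n+\alpha$;*
* *(c) $n-\alpha\le\mu(W)\le n$.*

*Moreover,*

* *(d) some $x\in Q'$ has $s_i(x)\ge1-\alpha/n$ for every agent $i$ with $w_i<3$.*

To interpret the theorem, give each agent one unit of money. Properties (b) and (d) say that no more than the available money is spent, and that each agent spends her own unit in expectation, up to small errors. The exceptions are agents with $w_i\ge3$, who will be covered by the Observation.

Property (c) says that about $n$ selected projects exceed the cap. This number matters because a $1/n$ fraction of the gain from $n$ exchanges is at most the gain from the best single exchange. So Prop1 lets an agent waive her claim on $n$ projects. Waiving a $1/n$ share of $n$ projects of price at least $c$ lowers her claim by about $c$, which will pay for the rounding.

We find the weights by minimizing a potential. Let
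$$f_c(z)=\begin{cases}z&\text{if }z\le c,\\ c+c\ln(z/c)&\text{if }z>c.\end{cases}$$
This function is increasing and concave, and $f_c'(P_j)=\lambda_j$. Write $y_i=\ln w_i$, let $Y=[\ln\omega,\ln4]^n$, and set
$$F(y,c)=\max_W\sum_{j\in W}f_c(P_j)-\sum_i y_i,\qquad \nu(y,c)=\max_W\mu(W).$$
By (F1), any outcome of maximum price attains both maxima. Let $V(c)=\min_{y\in Y}F(y,c)$. A pair $(y,c)\in Y\times[\frac1{2m},1]$ is *$\eta$-optimal* if $F(y,c)\le V(c)+\eta$.

**Lemma 2.** *The function $F(\cdot,c)$ is convex. On $Y\times[\frac1{2m},1]$, both $F$ and $\nu$ are $L$-Lipschitz in the maximum norm, where $L=10m^2nU$.*

*Proof.* Projects that are not valued contribute zero. For a valued project, $\ln P_j=\ln\sum_iu_{ij}e^{y_i}$ is convex and $1$-Lipschitz in $y$. The function $q\mapsto f_c(e^q)$ has derivative $\min\{e^q,c\}$, so it is convex, increasing and $1$-Lipschitz. Hence $F$ is convex and $(m+n)$-Lipschitz in $y$.

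The derivative of $f_c(P_j)$ with respect to $c$ is $\max\{0,\ln(P_j/c)\}\le\ln(8mnU)$. The claim for $F$ follows because $m+n+m\ln(8mnU)\le L$.

Finally, $\mu_j$ is an $n$-Lipschitz function of $\ln P_j-\ln c$, and $\ln c$ is $2m$-Lipschitz. So $\nu$ has Lipschitz constant at most $mn(1+2m)\le L$. ∎

Next we define the face. Sort the projects by decreasing price, and cut the list wherever two consecutive prices differ by more than $\varepsilon/m^2$. This divides the list into *blocks*. Let
$$Q'=\{x\in Q:\ x(S)=\mathrm{rk}(S)\text{ for each prefix }S\text{ that ends at a cut}\}.$$
By (F1), this face contains every outcome of maximum price. All outcomes in $Q'$ take the same number of projects from each block, and prices within a block differ by at most $\varepsilon/m$. Thus property (a) holds for any choice of weights.

The next lemma contains the merging argument. If some convex combination of agents could not spend its money within $Q'$, then raising their weights would lower the potential.

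**Lemma 3.** *Let $(y,c)$ be $\gamma^2$-optimal, and let $A=\{i:w_i<3\}$. Some $x\in Q'$ has $s_i(x)\ge1-2\gamma$ for all $i\in A$. Moreover, every outcome satisfies (b).*

*Proof.* The first claim is trivial if $A$ is empty. Otherwise, let $d$ be any probability vector supported on $A$, and put $w'_i=w_i(1+\gamma d_i)$. The corresponding vector $y'$ lies in $Y$. The new prices satisfy
$$0\le P'_j-P_j=\gamma\sum_i d_iw_iu_{ij}\le3U\gamma=\varepsilon/m^2 .$$
Each prefix that ends at a cut is therefore still of the form $\{j:P'_j\ge\theta\}$. By (F1), an outcome $B$ that maximizes $P'(B)$ lies in $Q'$ and attains the maximum in $F(y',c)$.

By near-optimality of $y$, concavity of $f_c$, and the inequality $\ln(1+t)\ge t-t^2$ for $t\ge0$,
$$\begin{aligned}
-\gamma^2\le F(y',c)-F(y,c)
&\le\sum_{j\in B}\lambda_j(P'_j-P_j)-\sum_i\ln(1+\gamma d_i)\\
&\le\gamma\sum_i d_i\,s_i(B)-\gamma+\gamma^2 .
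\end{aligned}$$
So for every $d$, some outcome $B$ in $Q'$ has $\sum_id_is_i(B)\ge1-2\gamma$. The minimax theorem gives a single $x\in Q'$ with $s_i(x)\ge1-2\gamma$ for all $i\in A$.

For the second claim, every $i\in A$ has $\frac12\le s_i(x)\le w_imU$. Hence all weights are at least $2\omega$, and $y-\gamma\mathbf 1\in Y$. Let $W^*$ be an outcome of maximum price and let $T=\sum_{j\in W^*}\min\{P_j,c\}$.

Multiplying all weights by $e^{-\gamma}$ keeps $W^*$ optimal. It lowers $f_c(P_j)$ by at least $\gamma\min\{e^{-\gamma}P_j,c\}\ge\gamma e^{-\gamma}\min\{P_j,c\}$. Therefore
$$-\gamma^2\le F(y-\gamma\mathbf 1,c)-F(y,c)\le-\gamma e^{-\gamma}T+n\gamma .$$
This gives $T\le e^\gamma(n+\gamma)\le n+4n\gamma\le n+\alpha$. By (F1), the same bound holds for every outcome. ∎

It remains to choose the cap. Approximate minimizers need not vary continuously with $c$, so one binary search is not enough. We follow it with a second search along a segment, on which convexity keeps every point nearly optimal.

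**Lemma 4.** *In polynomial time one can compute rational $w$ and $c$ such that $(y,c)$ is $\gamma^2$-optimal and $n-\alpha/2\le\nu(y,c)\le n$.*

*Proof.* Let $\delta=\gamma^2/(4L^2)$, and note that $1/\delta$ is an integer. The greedy algorithm evaluates $F$ to any desired precision. By Lemma 2 and (F4), for any rational $c\in[\frac1{2m},1]$ we can thus compute a $\delta$-optimal pair. Since $F$ is Lipschitz, we may take its weights $w$ to be rational, with polynomial encoding length. For rational $w$ and $c$, the greedy algorithm evaluates $\nu$ exactly.

*The endpoints.* Consider the pair computed for $c=1$. Each project with $\mu_j>0$ contributes $1$ to the sum in (b). By Lemma 3, an outcome has at most $n$ such projects, so $\nu\le n$.

Now consider the pair computed for $c=\frac1{2m}$. By (2), every $x\in Q$ has $s_i(x)\le\frac12<1-2\gamma$. Lemma 3 therefore forces $w_i\ge3$ for all $i$, so every valued project has $\mu_j=1$. The valued projects have rank greater than $n$, so $\nu>n$.

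*The first search.* Bisect the interval of caps, always keeping a computed pair with $\nu>n$ at one end and a computed pair with $\nu\le n$ at the other. After $O(\log(1/\delta))$ steps we have $\delta$-optimal pairs $(y^0,c^0)$ and $(y^1,c^1)$ with
$$|c^0-c^1|\le\delta,\qquad \nu(y^0,c^0)>n\ge\nu(y^1,c^1).$$

*The second search.* For $\theta\in[0,1]$, let $(y^\theta,c^\theta)=(1-\theta)(y^0,c^0)+\theta(y^1,c^1)$. Both $F$ and $V$ are $L$-Lipschitz in $c$. Hence $F(y^0,c^\theta)$ and $F(y^1,c^\theta)$ are at most $V(c^\theta)+(2L+1)\delta$. By convexity, so is $F(y^\theta,c^\theta)$.

For each multiple $\theta$ of $\delta$, define a *grid pair* by moving $y^\theta$ a distance of at most $\delta$ within $Y$ so that the weights become rational. Use a fixed polynomial-time rounding procedure, and leave the two endpoints unchanged. Every grid pair is $(3L+1)\delta$-optimal, and hence $\gamma^2$-optimal.

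The domain has diameter at most $L$, so consecutive grid pairs are at distance at most $(L+2)\delta$. Their values of $\nu$ differ by at most $L(L+2)\delta\le\alpha/2$. Bisection finds consecutive grid pairs with $\nu>n$ and $\nu\le n$ after computing $O(\log(1/\delta))$ of them. We return the latter pair. ∎

We now combine the lemmas.

*Proof of Theorem 1.* Take $w$ and $c$ from Lemma 4, together with their face $Q'$. We have already shown (a). Lemma 3 and (1) give (b) and (d).

For (c), let $W$ be an outcome in $Q'$. Then $\mu(W)\le\nu(y,c)\le n$. Let $W^*$ have maximum price, and let $\varphi:W^*\to W$ be the bijection from (F2). The differences $P_j-P_{\varphi(j)}$ are nonnegative by optimality of $W^*$, and they sum to at most $\varepsilon$ by (a). As a function of the price, $\mu_j$ has Lipschitz constant $n/c\le2mn$. Thus, by (1),
$$\mu(W)\ge\mu(W^*)-2mn\varepsilon\ge\nu(y,c)-\alpha/2\ge n-\alpha. \qquad ∎$$

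## 4 Pareto-Optimal Prop1 Outcome

We now turn the lottery into a single outcome and obtain our main result.

**Theorem 5.** *Given nonnegative additive utilities and a matroid, a deterministic polynomial-time algorithm returns an outcome that is Prop1 and fPO. In particular, this holds for public decision making and for selecting $k$ out of $m$ public goods.*

The proof has three steps. We first round within $Q'$, losing at most $(1-1/n)c$ from each agent's payment. We then show that the remaining payment guarantees Prop1. Finally, we check that every outcome in $Q'$ is fPO. Throughout, $w$, $c$ and $Q'$ are as in Theorem 1.

**Lemma 6 (Rounding).** *In polynomial time one can find an outcome $W$ in $Q'$ such that every agent with $w_i<3$ has*
$$s_i(W)\ge1-\frac\alpha n-\Big(1-\frac1n\Big)c. \tag{3}$$

*Proof.* Write $b=1-\alpha/n$. We maintain a face $R$ of $Q'$ and a set $A$ of agents, initially $R=Q'$ and $A=\{i:w_i<3\}$. There are two invariants:

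1. Some $x\in R$ has $s_i(x)\ge b$ for all $i\in A$.
2. Every outcome in $R$ satisfies (3) for each agent already removed from $A$.

They hold initially by (d). While $A$ is nonempty, choose any $h\in A$. Using (F4), compute a vertex $x$ that maximizes $s_h(x)$ over
$$\{x\in R:\ s_i(x)\ge b\text{ for all }i\in A\setminus\{h\}\}.$$
By the first invariant, $s_h(x)\ge b$ as well.

The smallest face of $R$ containing $x$ has dimension at most $|A|-1$. Otherwise we could move from $x$ in two opposite directions within that face while keeping all $|A|-1$ constrained payments fixed, and $x$ would not be a vertex.

Let $J=\{j:0<x_j<1\}$. By (2) and (F3),
$$\sum_{i\in A}\sum_{j\in J}s_{ij}x_j\le c\sum_{j\in J}x_j\le c\,(|A|-1).$$
So some $i\in A$ has $\sum_{j\in J}s_{ij}x_j\le(1-1/|A|)c\le(1-1/n)c$. Her payments for the projects with $x_j=1$ therefore total at least $b-(1-1/n)c$.

Restrict $R$ to the face on which all these coordinates equal $1$, and remove $i$ from $A$. The new face contains $x$, and payments are nonnegative, so both invariants are preserved. After at most $n$ rounds $A$ is empty, and we return any vertex of $R$. ∎

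The next lemma uses the choice of cap. It also needs the factor $1-1/n$ in (3), which is why one agent's constraint served as the objective above.

**Lemma 7 (From Payments to Prop1).** *The outcome $W$ from Lemma 6 is Prop1.*

*Proof.* Fix an agent $i$ and a favorite outcome $B$ of hers. Let $\varphi:W\to B$ be as in (F2). For $j\in W$ put
$$p_j=w_iu_{ij},\qquad M_j=w_iu_{i\varphi(j)},$$
and let $g=\max\{0,\max_{j\in W}(M_j-p_j)\}$. With at most one exchange, agent $i$ can reach utility $u_i(W)+g/w_i$. It therefore suffices to prove
$$\sum_{j\in W}M_j\le n\sum_{j\in W}p_j+ng. \tag{4}$$
We have two bounds on $M_j$:
$$M_j\le p_j+g\qquad\text{and}\qquad M_j\le P_{\varphi(j)}\le P_j+\varepsilon. \tag{5}$$
The last inequality is (a), applied to the outcome $W-j+\varphi(j)$.

Suppose first that $w_i\ge3$. If $M_j>0$, then $M_j\ge3$ because utilities are integers. Then $P_j\ge2\ge2c$ by (5), so $\mu_j=1$. By (c), this happens for at most $n$ projects $j\in W$. The Observation shows that $W$ is Prop1 for $i$.

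Now suppose that $w_i<3$. We claim that every project satisfies
$$(1-\mu_j)P_j\le\min\{P_j,c\}-\Big(1-\frac1n\Big)c\,\mu_j-\frac{c}{2n}\,\mu_j^2. \tag{6}$$
If $\mu_j=0$, both sides equal $P_j$. If $\mu_j=1$, the left side is $0$ and the right side is $c/(2n)$. If $0<\mu_j<1$, then $c=\lambda_jP_j=(1-\mu_j/n)P_j$. In this case
$$(1-\mu_j)P_j=c-\Big(1-\frac1n\Big)\mu_jP_j\qquad\text{and}\qquad P_j\ge c+\frac{c\,\mu_j}n .$$
Substituting the inequality into the equation and using $1-1/n\ge1/2$ gives (6).

The quadratic term in (6) absorbs all numerical errors. By Cauchy–Schwarz and (c), we have $\sum_{j\in W}\mu_j^2\ge(n-\alpha)^2/m\ge n/m$. Hence
$$\frac c{2n}\sum_{j\in W}\mu_j^2\ge\frac{c}{2m}\ge\frac1{4m^2}=4\alpha .$$
Summing (6) over $W$, and using (b), (c) and then (3), we obtain
$$\begin{aligned}
\sum_{j\in W}(1-\mu_j)P_j
&\le n+\alpha-\Big(1-\frac1n\Big)c\,(n-\alpha)-4\alpha\\
&\le n-(n-1)c-2\alpha\\
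&\le n\,s_i(W)-\alpha.
\end{aligned}\tag{7}$$

Finally, average the two bounds in (5) with weights $\mu_j$ and $1-\mu_j$. We have $\mu_j\le n(1-\lambda_j)$, $\mu(W)\le n$ and $s_i(W)=\sum_{j\in W}\lambda_jp_j$. Together with (7), this gives
$$\begin{aligned}
\sum_{j\in W}M_j
&\le\sum_{j\in W}\mu_j(p_j+g)+\sum_{j\in W}(1-\mu_j)P_j+m\varepsilon\\
&\le n\sum_{j\in W}(1-\lambda_j)p_j+ng+n\sum_{j\in W}\lambda_jp_j-\alpha+m\varepsilon .
\end{aligned}$$
Since $m\varepsilon\le\alpha$ by (1), inequality (4) follows. ∎

The last step shows that the error in (a) is too small to hide a Pareto improvement.

**Lemma 8.** *Every outcome $W$ in $Q'$ is fPO.*

*Proof.* Suppose not. Then the function $\sum_i(u_i(x)-u_i(W))$ has a positive maximum over the polytope
$$\{x\in Q:\ u_i(x)\ge u_i(W)\text{ for all }i\}.$$
Let $x$ be an optimal vertex. It solves a nonsingular $m\times m$ integer system whose coefficients have absolute value at most $U$. By Cramer's rule, its coordinates have a common denominator of at most $m!\,U^m=\Delta$. The positive maximum is therefore at least $1/\Delta$.

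Every term $u_i(x)-u_i(W)$ is nonnegative, and every weight is at least $\omega$. So by (1),
$$P(x)-P(W)=\sum_iw_i\big(u_i(x)-u_i(W)\big)\ge\omega/\Delta>\varepsilon .$$
Since $x$ is a convex combination of outcomes, this contradicts (a). ∎

*Proof of Theorem 5.* If $n=1$ or the valued projects have rank at most $n$, return an outcome of maximum total utility, as explained in Section 2. Otherwise, compute $w$, $c$ and $Q'$ by Theorem 1, and return the outcome from Lemma 6. It is Prop1 by Lemma 7 and fPO by Lemma 8.

The algorithm performs two binary searches of $O(\log(L/\gamma))$ steps each, solves at most one convex program per step, and then solves at most $n+1$ linear programs. All numbers have polynomial encoding length, so the running time is polynomial. ∎

## 5 Discussion

Theorem 5 also applies to public decisions whose alternatives can harm some agents. For each agent and issue, subtract her utility for the worst alternative from her utility for every alternative. This preserves Pareto comparisons and makes all utilities nonnegative. The resulting outcome is fPO, and one change brings each agent to at least $\frac1n$ of her best total utility plus $\frac{n-1}n$ of her worst. This is the general fair share of Aziz, Suksompong, Sun, and Walsh (2023), whose setting includes the allocation of items with externalities.

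Three questions remain. First, our algorithm relies on the ellipsoid method, and we do not know whether a combinatorial or strongly polynomial algorithm exists. Second, the proof uses equal entitlements: every agent can waive her claim on the same number of projects, so one cap serves everyone. Districts of different sizes seem to call for different caps. Third, we rely on the fact that optimal bases depend only on the order of the prices. This fails when projects have unequal costs, so participatory budgeting with polynomially bounded costs needs a further idea.

## Appendix A: Rounding a Fractional Nash Optimum

We show why the approach for private goods does not carry over directly.

**Proposition 9.** *Some public decision instance has a lottery that maximizes the product of expected utilities, although no outcome in its support is Prop1.*

*Proof.* There are $24$ agents. Eight are labeled by the vectors in $\{0,1\}^3$, and sixteen are unlabeled. There are three binary issues. A labeled agent gains utility $2$ from each binary issue decided in agreement with her label, and an unlabeled agent gains nothing from them. Each of $48$ further issues awards a prize to one of the $24$ agents, who gains utility $1$ from it.

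Every outcome has total utility $3\cdot8+48=72$. Consider the lottery that decides the binary issues by independent fair coins and gives three prizes to each unlabeled agent. Every agent has expected utility $3$, so this lottery maximizes the product by the AM–GM inequality.

In each outcome of its support, one labeled agent disagrees with all three binary decisions and has utility $0$. Changing one issue gives her at most $2$, while her proportional share is $(6+48)/24=9/4$. ∎
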